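\documentclass[a4paper,abstracton,12pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\title{On $\alpha$-points of Steiner systems over fields and a characterization of the octonions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A point of a Steiner system of subspaces is an $\alpha$-point if its derived spread is Desarguesian.
A $q$-analog of the Fano plane cannot consist of $\alpha$-points only.
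Over the real numbers, however, the octonions yield an analog of the Fano plane which does.

We determine all nontrivial $2$-$(v,k,1)$ systems, over every field and for all $v$ and $k$, which have a hyperplane of $\alpha$-points.
Their blocks correspond to the four-dimensional subalgebras of an octonion division algebra or, in characteristic $2$, of a purely inseparable field extension of exponent one.
So outside characteristic $2$, a condition on incidences alone forces both the parameters of the Fano plane and the multiplication of the octonions.

For finite fields it follows that the non-$\alpha$-points always block the hyperplanes.
We also show that for $q\geq3$ the proportion of $\alpha$-points in a $q$-Steiner triple system is exponentially small in the dimension.
\end{abstract}

\section{Introduction}
A $t$-$(v,k,1)_F$ Steiner system is a set of $k$-subspaces of a $v$-dimensional vector space over a field $F$ which covers every $t$-subspace exactly once.
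Over infinite fields, such systems can be obtained by transfinite induction \cite{Cameron}.
Over finite fields, the first nontrivial example was found in \cite{BEOVW}, and there are now existence theorems in large dimension \cite{KSS,STS}.
The smallest case, the $q$-analog of the Fano plane with the parameters $2$-$(7,3,1)_{\F_q}$, is open for all $q$.

For $t=2$, the blocks through a point induce a spread in the quotient space, and the point is an \emph{$\alpha$-point} if this spread is Desarguesian.
A system with many $\alpha$-points is the first thing one would try to construct.
Thomas proved that a $q$-analog of the Fano plane has a non-$\alpha$-point \cite{Thomas}, and Heden and Sissokho found one in every hyperplane for $q=2$ \cite{HS}.
Kiermaier extended this to prime and to even $q$, by deriving from a hyperplane of $\alpha$-points a partition of the quadric $Q(4,q)$ into ovoids \cite{Kiermaier}.
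The existence of such a partition for the other values of $q$ is posed as an open problem in \cite{BGLR}.
For $q=2$, the number of $\alpha$-points has recently been bounded by $42$ \cite{Kurz} and by $22$ \cite{TwentyTwo}.
Further work on $\alpha$-points of $q$-analogs of the Fano plane is found in \cite[Sec.~7]{Polarities}.

In the opposite direction, van der Noort showed that the quaternion subalgebras of an octonion division algebra over $F$ give a $2$-$(7,3,1)_F$ system \cite{Noort}.
All its points are $\alpha$-points.
This raises the question behind the above results: which Steiner systems can be that regular, and what do they require of the field?

We give a complete answer for $t=2$.
For an $F$-algebra $A$ with identity, let $D(A)$ be the set of all subspaces $Q/F$ of $A/F$, where $Q$ is a four-dimensional subalgebra containing $1$.

\begin{theorem}\label{thm:main}
Let $F$ be any field and $D$ a $2$-$(v,k,1)_F$ Steiner system with $2<k<v$.
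The following statements are equivalent.
\begin{enumerate}[(a)]
\item\label{main:a} Some hyperplane consists of $\alpha$-points.
\item\label{main:b} All points are $\alpha$-points.
\item\label{main:c} We have $k=3$, and $D$ is isomorphic to $D(A)$, where either
\begin{enumerate}[(i)]
\item $A$ is an octonion division algebra over $F$ and $v=7$, or
\item $F$ has characteristic $2$, and $A$ is an extension field of degree $v+1=2^n\geq8$ with $a^2\in F$ for all $a\in A$.
\end{enumerate}
\end{enumerate}
\end{theorem}

For example, there is exactly one such system over $\mathbb R$, and there is none over $\mathbb C$ or $\mathbb Q_p$.
Theorem~\ref{thm:main} resembles the theorem of Hurwitz on composition algebras and the classification of vector cross products by Brown and Gray \cite{BG}.
Those results start from a multilinear product and a quadratic form.
Here neither is given, and most of the work goes into recovering them from the incidences.

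Outside characteristic $2$, we also obtain the possible parameters for every strength $t$.

\begin{theorem}\label{thm:strength}
Let $F$ be a field of characteristic different from $2$, and let $2\leq t<k<v$.
A $t$-$(v,k,1)_F$ Steiner system whose derived spreads are all Desarguesian exists if and only if there is an octonion division algebra over $F$ and $(t,v,k)$ is $(2,7,3)$ or $(3,8,4)$.
\end{theorem}

Neither type of algebra in Theorem~\ref{thm:main} exists over a finite field.
So the blocking property of \cite{HS,Kiermaier} holds for all $q$, $v$ and $k$, regardless of the problem on ovoids.
For triple systems of large dimension, the method gives more.

\begin{theorem}\label{thm:finite}
Let $D$ be a $2$-$(v,k,1)_{\F_q}$ Steiner system with $2<k<v$.
\begin{enumerate}[(a)]
\item\label{finite:a} The non-$\alpha$-points meet every hyperplane.
\item\label{finite:b} If $k=3$ and three $\alpha$-points are collinear, then there are fewer than $q^{(7v+19)/8}$ $\alpha$-points.
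\item\label{finite:c} If $k=3$ and $q\geq3$, then there are at most $Cc^v$ $\alpha$-points, where $C$ and $c<q$ depend only on $q$.
\end{enumerate}
\end{theorem}

In view of the work cited above, no priority is claimed for the case $(v,k)=(7,3)$ of part~\ref{finite:a}.
Our results do not decide whether a $q$-analog of the Fano plane exists.

\section{Preliminaries}
In what follows, $F$ is a commutative field and $V$ is an $F$-vector space of finite dimension $v$.
Dimensions are algebraic, so points, lines, planes and solids are the subspaces of dimension $1$, $2$, $3$ and $4$.
Angle brackets denote the $F$-span.

\subsection{Steiner systems}
\begin{definition}
A set $D$ of $k$-subspaces of $V$, called \emph{blocks}, is a $t$-$(v,k,1)_F$ \emph{Steiner system} if every $t$-subspace lies in a unique block.
It is \emph{nontrivial} if $2\leq t<k<v$.
\end{definition}

For a subspace $Y$ of dimension $i<t$, the spaces $B/Y$ with $Y\leq B\in D$ form a $(t-i)$-$(v-i,k-i,1)_F$ system on $V/Y$, the \emph{derived system} in $Y$.
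For $t=2$, we write $B(x,y)$ for the block containing two independent vectors $x$ and $y$.

\subsection{Spreads}
A Steiner system with $t=1$ is a \emph{spread}.
The \emph{derived spreads} of $D$ are its derived systems in the $(t-1)$-subspaces.

A spread of a space $W$ is \emph{Desarguesian} if it equals $\{\Delta w\mid 0\neq w\in W\}$ for a division subalgebra $\Delta$ of $\End_F(W)$.
We do not require $\Delta$ to be commutative.
If the spread has more than one element, then $\Delta$ is determined by it.
Indeed, a linear map preserving all elements of the spread has the form $w\mapsto\delta_ww$ with $\delta_w\in\Delta$, and $\delta_w=\delta_{w+w'}=\delta_{w'}$ whenever $w,w'$ are independent over $\Delta$.
For line spreads of $\F_q^6$, being Desarguesian is the same as being geometric \cite{BC}, so our notion of an $\alpha$-point agrees with that of \cite{Kiermaier}.

\subsection{Alternative division algebras}
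In this subsection, algebras are finite-dimensional over $F$ and have an identity, but need not be associative.
A \emph{division algebra} is one without zero divisors.
An algebra is \emph{alternative} if $a(ab)=a^2b$ and $(ba)a=ba^2$ for all $a,b$, and \emph{quadratic} if $a^2\in\gen{1,a}$ for all $a$.
Left multiplication by $a$ is denoted by $L_a$.

\begin{fact}[Skornyakov, San Soucie; see {\cite[Ch.~VI]{HP}}]\label{fact:inverse}
A division algebra is alternative if for every $a\neq0$ there is an element $a'$ with $a'(ab)=b$ for all $b$.
\end{fact}

\begin{fact}[{\cite[(20.3)]{TW}}]\label{fact:quadratic}
A quadratic alternative division algebra over $F$ of dimension greater than $4$ is an octonion algebra, or an extension field of characteristic $2$ all of whose squares lie in $F$.
\end{fact}

For octonions, the construction in the next lemma is that of \cite{Noort}.

\begin{lemma}\label{lem:examples}
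Let $A$ be as in Theorem~\ref{thm:main}\ref{main:c}.
Then $D(A)$ is a $2$-$(v,3,1)_F$ Steiner system, and all its points are $\alpha$-points.
\end{lemma}

\begin{proof}
For $x\notin F$, the algebra $F[x]$ is a quadratic extension field, and by alternativity $A$ is a left vector space over it.
Let $y\notin F[x]$.
The subalgebra generated by $x$ and $y$ is associative by Artin's theorem, and $xy+yx\in\gen{1,x,y}$ since $A$ is quadratic.
So this subalgebra is $F[x]\oplus F[x]y$, and it is the only one of dimension $4$ containing $1,x,y$.
Moreover, the derived spread in $F[x]/F$ consists of the one-dimensional $F[x]$-subspaces of $A/F[x]$.
\end{proof}

\subsection{Polynomials}
By a \emph{quadratic map} we mean a map between vector spaces whose coordinates are quadratic forms.
We need three standard results.
The second one is an instance of the exactness of the Koszul complex.

\begin{fact}[Chevalley]\label{fact:chevalley}
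If a polynomial over $\F_q$ vanishes at $0$ and its degree is smaller than the number of variables, then it has another zero.
\end{fact}

\begin{fact}\label{fact:koszul}
Let $F$ be infinite, $\dim U\geq3$ and $i\in\{1,2\}$.
If $G:U\to\bigwedge^iU$ is a quadratic map with $x\wedge G(x)=0$ for all $x$, then $G(x)=x\wedge g(x)$ for a linear map $g:U\to\bigwedge^{i-1}U$.
\end{fact}

\begin{fact}[\cite{EG}]\label{fact:caps}
Let $a_1,a_2,a_3\in\F_q^*$ have sum zero.
If $a_1x_1+a_2x_2+a_3x_3=0$ has only the solutions $x_1=x_2=x_3$ in a set $S\subseteq\F_q^v$, then $\#S\leq3c^v$, where $c<q$ depends only on $q$.
\end{fact}

\section{Proof of the theorems}
In the lemmas of this section, $D$ is a nontrivial $2$-$(v,k,1)_F$ Steiner system on $V$, and $m=k-1\geq2$.
A vector spanning an $\alpha$-point is called an \emph{$\alpha$-vector}.
For an $\alpha$-vector $x$, let $\Delta_x\leq\End(V/\gen x)$ be the division algebra of the derived spread.
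It has dimension $m$, and
\[
B(x,y)=\gen x+\Delta_xy .
\]
For $J\in\Delta_x$ and $z\in V$, the vector $Jz$ is defined modulo $\gen x$.
It will only be used modulo subspaces containing $x$.

\begin{lemma}\label{lem:dim}
If $D$ has an $\alpha$-point, then $v-1\geq3m$.
\end{lemma}

\begin{proof}
Let $x$ be an $\alpha$-vector.
As $V/\gen x$ is a $\Delta_x$-space, $v-1$ is a multiple of $m$, and $v-1>m$.
Assume that $v-1=2m$.
Choose $y,z$ independent over $\Delta_x$.
Then $B=B(y,z)$ does not contain $x$, so its image $\bar B$ in $V/\gen x$ has dimension $m+1$.
For $J\in\Delta_x\setminus F$, the dimension formula gives a vector $u\neq0$ in $\bar B\cap J^{-1}\bar B$.
Now $\bar B$ contains the independent vectors $u$ and $Ju$ of $\Delta_xu$.
Hence $B$ shares a line with a block through $x$, which is impossible.
\end{proof}

We begin by comparing two $\alpha$-points.
For the next three lemmas, let $x,y$ be independent $\alpha$-vectors, and put
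\[
L=\gen{x,y},\qquad B=B(x,y),\qquad W=V/B .
\]
Then $W$ is a vector space over both $\Delta_x$ and $\Delta_y$.

\begin{lemma}\label{lem:kernel}
Let $J\in\Delta_x$, $J'\in\Delta_y$ and $z\notin B$.
If $Jz\equiv J'z\pmod L$, then $J$ and $J'$ are the same scalar.
\end{lemma}

\begin{proof}
Choose representatives such that $u=Jz=J'z$ holds in $V$.
Then $u$ lies in $B(x,z)$ and in $B(y,z)$.
These blocks are distinct, because $z\notin B$.
So $u=\lambda z$ with $\lambda\in F$.
Thus $J-\lambda$ and $J'-\lambda$ are not injective, and both are zero.
\end{proof}

Let $\Pi=(\Delta_x\times\Delta_y)/\gen{(1,1)}$, a space of dimension $2m-1$.
An element $\pi=(J,J')$ of $\Pi$ defines the linear map $J-J':V\to V/L$.
It induces maps $\pi_B:B\to B/L$ and $\pi_W:W\to W$.
Set
\[
Z=\{0\}\cup\bigcup_{\pi\neq0}\ker\pi_W\subseteq W .
\]
We call $z\in V$ \emph{free} for $x,y$ if $z+B\notin Z$.
Most vectors are free, in the following sense.

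\begin{lemma}\label{lem:free}
\begin{enumerate}[(a)]
\item\label{free:a} If $k=3$, then $Z=\{0\}$.
\item If $F=\F_q$, then $\#Z\leq q^{2m-3}$.
\item If $F$ is infinite, then the Zariski closure of $Z$ has dimension at most $2m-3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi\neq0$.
The rule $z+B\mapsto\pi(z)+\pi(B)$ defines a linear map from $\ker\pi_W$ to the cokernel of $\pi_B$.
It is injective, since $\pi(z-b)=0$ with $b\in B$ implies $z\in B$ by Lemma~\ref{lem:kernel}.
Therefore
\[
j(\pi):=\dim\ker\pi_W\ \leq\ j'(\pi):=\dim\{\varphi\in(B/L)^*\mid\varphi\pi_B=0\}.
\]

Now fix $\varphi\neq0$.
The linear forms $\varphi J$ with $J\in\Delta_x$ make up $(B/\gen x)^*$, because $J\mapsto\varphi J$ is injective and both spaces have dimension $m$.
The same holds for $y$.
So the map $\Pi\to B^*$, $\pi\mapsto\varphi\pi_B$, is onto, and its kernel has dimension $(2m-1)-(m+1)=m-2$.

Consider the following two sets of pairs of nonzero elements:
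\[
\Gamma=\{(\pi,u)\mid\pi_Wu=0\},\qquad\Gamma'=\{(\pi,\varphi)\mid\varphi\pi_B=0\}.
\]
The set $Z\setminus\{0\}$ is a projection of $\Gamma$.
For $m=2$, the set $\Gamma'$ is empty, and hence so is $\Gamma$.
For $F=\F_q$, we get
\[
\#\Gamma\leq\#\Gamma'=(q^{m-1}-1)(q^{m-2}-1)<q^{2m-3}.
\]

For infinite $F$, we use the dimension of the Zariski closure instead of the size.
Suppose that a system of homogeneous linear equations depends polynomially on a parameter from a set of dimension $d$, and that its solution space always has dimension $j\geq1$.
By Cramer's rule, the pairs of a parameter and a nonzero solution then form a set of dimension $d+j$.
Applied to the sets of those $\pi$ with given values of $j(\pi)$ and $j'(\pi)$, this yields $\dim\Gamma\leq\dim\Gamma'$.
Applied with $\varphi$ as the parameter, it yields $\dim\Gamma'\leq(m-1)+(m-2)$.
\end{proof}

The next lemma contains the obstruction for triple systems over finite fields.

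\begin{lemma}\label{lem:rank}
Let $F$ be finite and $k=3$.
Let $I\in\Delta_x\setminus F$ and $J\in\Delta_y\setminus F$, viewed as operators on $W$, and let $K\in\End(W)$ satisfy $K^2\in\gen{1,K}$.
Then for all $a,b,c\in F$ with $ab\neq0$, the rank of $K-aI-bJ-c$ is at least $(v-3)/8$.
\end{lemma}

\begin{proof}
Write $K^2=\tau K+\nu$, $S=aI+bJ+c$ and $R=K-S$, and let $\rho$ be the rank of $R$.
The operator
\[
P=S^2-\tau S-\nu=-R(K-\tau)-SR
\]
has rank at most $2\rho$, and $P\in ab(IJ+JI)+\gen{1,I,J}$.

Assume that $8\rho<v-3=\dim W$.
Then there is a vector $u\neq0$ such that $P$ vanishes on $M=\gen{u,Iu,Ju,IJu}$.
Clearly $M$ is invariant under $I$.
The equations $Pu=PJu=0$ show that $JIu$ and $JIJu$ lie in $M$, so $M$ is invariant under $J$, too.
As $P$ vanishes on $M$, the subalgebra $\mathcal A$ of $\End(M)$ generated by $I$ and $J$ is spanned by $1,I,J,IJ$.

Let $0\neq w\in M$.
By Lemma~\ref{lem:free}\ref{free:a}, the vectors $w,Iw,Jw$ are independent.
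Since $\mathcal Aw$ is an $F[I]$-space, its dimension is even, and therefore equal to $4$.
So no nonzero element of $\mathcal A$ annihilates $w$, which shows that $\mathcal A$ is a division algebra.
By Wedderburn's theorem it is a finite field, and it contains only one quadratic extension of $F$.
This contradicts the independence of $w,Iw,Jw$.
\end{proof}

From here to Lemma~\ref{lem:algebra}, let $H$ be a hyperplane consisting of $\alpha$-points.
Its dimension is $h=v-1\geq3m\geq6$.
Our first goal is to show that $\Delta_x$ depends linearly on $x\in H$.

Let $E_x=\Delta_x/F$.
For independent $x,y\in H$, the map $J\mapsto Jy$ is an isomorphism from $E_x$ to $B(x,y)/\gen{x,y}$.
So there is a unique isomorphism $\theta_{xy}:E_x\to E_y$ with
\begin{equation}\label{eq:theta}
Jy+(\theta_{xy}J)x\equiv0\pmod{\gen{x,y}}.
\end{equation}
We have $\theta_{yx}=\theta_{xy}^{-1}$, and $\theta_{x,\lambda y}=\lambda\theta_{xy}$ for $\lambda\in F^*$.

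\begin{lemma}\label{lem:additive}
Let $x,y\in H$ be independent, $w=x+y$ and $J\in\Delta_x$.
Let $J'\in\Delta_y$ and $J''\in\Delta_w$ represent $\theta_{xy}J$ and $\theta_{xw}J$.
Then there is a scalar $\lambda$ such that
\[
J''z\equiv Jz+J'z+\lambda z\pmod{\gen{x,y}}\qquad\text{for all }z\in H.
\]
\end{lemma}

\begin{proof}
We keep the notation $L$, $B$, $W$.
Modulo $L$, equation~\eqref{eq:theta} gives $J''x\equiv-Jy\equiv J'x$.
Hence $J''y+J'w\equiv0$, so $J''$ also represents $\theta_{yw}J'$.
Thus the situation is symmetric in $x$ and $y$.

First let $z\in H$ be free for $x,y$, and put $X=\gen{x,y,z}$.
The images of $B(x,y)$, $B(x,z)$ and $B(y,z)$ in $V/X$ form a direct sum.
Indeed, if $b+J_1z+J_2z\in X$ with $b\in B$, $J_1\in\Delta_x$ and $J_2\in\Delta_y$, then $J_1$ and $J_2$ are scalars because $z$ is free, and all three summands lie in $X$.

Set $u=x+z$, $K=\theta_{wz}J''$, $I=\theta_{wu}J''$ and $G=\theta_{uy}I$.
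By \eqref{eq:theta}, in $V/X$ we have $J''z=-Kx-Ky$ and
\[
J'x-Kx-Ky=J''u=-Ix-Iy=Gx-Ix+Gz .
\]
On both ends of this equation, the three terms belong to the images of $B(x,y)$, $B(x,z)$ and $B(y,z)$, in this order.
The first components give $G=J'$ in $E_y$, and then the third components give $Ky=-J'z$.
By symmetry, $Kx=-Jz$.
So $J''z=Jz+J'z$ in $V/X$.

Now consider the linear map $R=J''-J-J':H\to V/L$.
We have shown that every free vector of $H$ lies in one of the subspaces
\[
H_\lambda=\{z\in H\mid Rz\equiv\lambda z\ (\mathrm{mod}\ L)\},\qquad\lambda\in F,
\]
and it remains to show that one of them equals $H$.
The image of $H$ in $W$ has dimension at least $v-k-1\geq2m-1$.

If $F$ is infinite, the free vectors are Zariski dense in $H$ by Lemma~\ref{lem:free}.
So $z$ and $Rz$ are dependent modulo $L$ for all $z\in H$, and each $z\in H\setminus L$ lies in some $H_\lambda$.
Comparing $z$, $z'$ and $z+z'$ for vectors $z,z'$ independent modulo $L$, we see that $\lambda$ does not depend on $z$.

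If $F=\F_q$, at least three quarters of the vectors of $H$ are free, again by Lemma~\ref{lem:free}.
Assume that all $H_\lambda$ are proper subspaces.
Any two of them intersect inside $L$, and $h\geq6$, so at most one has codimension $1$ in $H$.
Their union therefore covers at most the fraction $1/q+(q-1)/q^2\leq3/4$ of $H$.
As it contains the zero vector, which is not free, it misses a free vector.
This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:global}
There are a vector space $E$ of dimension $m-1$ and isomorphisms $E\to E_x$, $e\mapsto e_x$, for $x\in H\setminus\{0\}$, such that $e_{\lambda x}=\lambda e_x$ for $\lambda\in F^*$, and $e_y=\theta_{xy}e_x$ for independent $x,y$.
\end{lemma}

\begin{proof}
We claim that $\theta_{yz}\theta_{xy}=\theta_{xz}$ for pairwise independent $x,y,z\in H$.
First let $z\notin B(x,y)$.
Take $J,J',J''$ as in Lemma~\ref{lem:additive}, and let $K,K',K''\in\Delta_z$ represent their images under $\theta_{xz}$, $\theta_{yz}$, $\theta_{x+y,z}$.
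By that lemma and \eqref{eq:theta},
\[
(K''-K)x+(K''-K')y\in\gen{x,y,z}.
\]
Since $x$ and $y$ are independent over $\Delta_z$, both $K''-K$ and $K''-K'$ are scalars.
So $K=K'$ in $E_z$, as claimed.

If $z\in B(x,y)$, choose $u\in H\setminus B(x,y)$.
By the first case, $\theta_{ab}=\theta_{ub}\theta_{au}$ for all distinct $a,b\in\{x,y,z\}$, and the claim follows again.

Finally fix $x_0\in H\setminus\{0\}$, and put $E=E_{x_0}$, $e_{\lambda x_0}=\lambda e$, and $e_x=\theta_{x_0x}e$ for $x\notin\gen{x_0}$.
\end{proof}

\begin{lemma}\label{lem:product}
There are bilinear maps $\mu^e:H\times H\to V$, depending linearly on $e\in E$, with the following properties for all $x\in H\setminus\{0\}$.
\begin{enumerate}[(a)]
\item We have $\mu^e(x,x)\in\gen x$, and $\mu^e(x,x)=0$ if $F\neq\F_2$.
\item There is a unique $J^e_x\in\Delta_x$ with $J^e_xz\equiv\mu^e(x,z)\pmod{\gen x}$ for all $z\in H$.
The map $F\oplus E\to\Delta_x$, $(\lambda,e)\mapsto\lambda+J_x^e$, is a linear bijection.
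\end{enumerate}
\end{lemma}

\begin{proof}
It is enough to construct, for each $e$ in a basis of $E$, a bilinear map $\mu$ satisfying~(a) such that $\mu(x,\cdot)$ induces a representative of $e_x$ for all $x$.
Choose any representatives $J_x\in\Delta_x$ of the classes $e_x$.

Let $b_1,\dots,b_h$ be a basis of $H$.
Lift the restriction of $J_{b_i}$ to a linear map $A_i:H\to V$.
Each value $A_ib_j$ may be changed by a multiple of $b_i$.
By \eqref{eq:theta}, we can thus arrange that $A_ib_i=0$ and $A_ib_j=-A_jb_i$.
Then $\mu(x,y)=\sum_ix_iA_iy$ is alternating.

Define $R_x:H\to V/\gen x$ by $R_xy=\mu(x,y)-J_xy$.
Then $R_xx=0$, and for independent $x,y$ we have
\begin{equation}\label{eq:defect}
R_xy+R_yx\in\gen{x,y}.
\end{equation}
Call $x$ \emph{good} if $R_x$ is a scalar multiple of the projection.
If $y$ is good, then $R_xy\in\gen{x,y}$ for all $x$.

The multiples of the $b_i$ are good.
Let $x$ have support of size at least $2$.
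Then $R_xb_i\equiv d_ib_i$ with scalars $d_i$.
As $R_xx=0$, the $d_i$ with $i\in\supp x$ are all equal.
After adding a scalar to $J_x$, they are zero.
In particular, all vectors of full support are good.
So if $x$ does not have full support and $y$ does, then
\begin{equation}\label{eq:support}
\sum_{i\notin\supp x}d_iy_ib_i\in\gen{x,y}.
\end{equation}
If $F\neq\F_2$, we can choose $y$ such that its restriction to $\supp x$ is not proportional to $x$.
Then the sum in \eqref{eq:support} is zero.
Hence all $d_i$ vanish, $x$ is good, and $\mu$ is as required.

Let $F=\F_2$, and denote the coordinatewise product by $\circ$.
For $2\leq\#\supp x<h$, relation~\eqref{eq:support} says that the $d_i$ with $i\notin\supp x$ have a common value $c(x)$.
So $R_xz\equiv c(x)(z+x\circ z)$.
If the supports of $x$ and $z$ are neither disjoint nor nested, then $x\circ z\notin\gen{x,z}$, and \eqref{eq:defect} gives $c(x)=c(z)$.
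Every support under consideration is related in this way to one of size $2$, and so are any two supports of size $2$ with exactly one common element.
Hence $c(x)$ is a constant $c$.
For $x$ with support of size $1$ or $h$, the map $z\mapsto x\circ z$ is scalar modulo $\gen x$.
Therefore $\mu(x,z)+c\,x\circ z$ is as required.
\end{proof}

Next we use the multiplication of $\Delta_x$.
Fix $f\in E\setminus\{0\}$.
For $e\in E$ and $x\in H\setminus\{0\}$, define $N^e(x)\in F$ and $T^e(x)\in E$ by
\[
J^e_xJ^f_x=N^e(x)+J_x^{T^e(x)},
\]
and put $N^e(0)=0$ and $T^e(0)=0$.

Let $\psi$ be a linear form on $V$ with kernel $H$.
Then $\omega(x,z)=\psi(\mu^f(x,z))$ is an alternating form on $H$.
It is non-degenerate, since the hyperplane $H/\gen x$ cannot be invariant under the proper extension field $F[J^f_x]$ of $F$.
(For a $q$-analog of the Fano plane, this form defines the symplectic polarity used in \cite{Kurz}, and it induces the generalized quadrangle of \cite{Kiermaier}.)
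Writing $\perp$ for orthogonality in $H$ with respect to $\omega$, we have
\begin{equation}\label{eq:square}
\mu^e(x,\mu^f(x,z))\equiv N^e(x)z+\mu^{T^e(x)}(x,z)\pmod{\gen x}\qquad\text{for }z\in x^\perp .
\end{equation}
For $Y\leq H$, define a linear map
\[
\Phi_Y:F\oplus(E\otimes Y)\to\Hom(Y^\perp,V/Y),\qquad
\Phi_Y(\lambda,e\otimes y)(z)=\lambda z+\mu^e(y,z).
\]
By \eqref{eq:square}, the map
\begin{equation}\label{eq:quadratic}
x\mapsto\Phi_Y\bigl(N^e(x),\,T^e(x)\otimes x\bigr)
\end{equation}
is a quadratic map on $Y$.

\begin{lemma}\label{lem:faithful}
The map $\Phi_Y$ is injective if $Y$ is a line, or if $m\geq3$ and $Y$ is a plane not contained in a block.
\end{lemma}

\begin{proof}
Let $Y=\gen{x,y}$, and let $(\lambda,a\otimes x+b\otimes y)$ be in the kernel.
As $\dim Y^\perp\geq3m-2>k$, there is a vector $z\in Y^\perp\setminus B(x,y)$.
Lemma~\ref{lem:kernel}, applied to $\lambda+J^a_x$ and $-J^b_y$, gives $a=b=0$ and $\lambda=0$.

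Now let $Y$ be a plane as in the statement.
Since its dimension is odd, it has a basis $x,y,w$ with $x\in Y^\perp$.
Let $(\lambda,a\otimes x+b\otimes y+c\otimes w)$ be in the kernel.
Evaluation at $z=x$ gives $J^b_xy+J^c_xw\in Y$.
As $y$ and $w$ are independent over $\Delta_x$, we get $b=c=0$.
Then $\lambda+J^a_x$ maps $Y^\perp/\gen x$, which has dimension $h-4\geq5$, into the $2$-space $Y/\gen x$.
So it is not injective, and therefore zero.
\end{proof}

\begin{lemma}\label{lem:linear}
Let $F\neq\F_2$.
Then $T^e$ is linear, and the restriction of $N^e$ to any line is a quadratic form.
If $F$ is infinite, then $N^e$ is a quadratic form.
\end{lemma}

\begin{proof}
Let $Y=\gen{x,y}$ be a line.
Composing \eqref{eq:quadratic} with a left inverse of $\Phi_Y$, we see that $N^e$ and $w\mapsto T^e(w)\otimes w$ are quadratic maps on $Y$.

So for $w=ax+by$, both $aT^e(w)$ and $bT^e(w)$ are quadratic in $(a,b)$.
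The first vanishes at $(0,1)$ and the second at $(1,0)$.
Hence they have the form $a\ell_1(w)$ and $b\ell_2(w)$ with linear maps $\ell_1,\ell_2$.
These agree on the vectors with $ab\neq0$, which span $Y$ because $F\neq\F_2$.
Thus $T^e=\ell_1=\ell_2$ on $Y$.
As $Y$ was arbitrary, $T^e$ is linear.

The function $N^e$ is a polynomial of degree at most $2$ in each coordinate separately, so it is a polynomial by interpolation.
It satisfies $N^e(\lambda x)=\lambda^2N^e(x)$, which over an infinite field makes it a quadratic form.
\end{proof}

\begin{lemma}\label{lem:three}
We have $k=3$, and $F$ is infinite.
\end{lemma}

\begin{proof}
Assume that $m\geq3$ and $F\neq\F_2$.
Choose independent $e,e'\in E$.
By Lemma~\ref{lem:linear}, the condition $T^e(x)=T^{e'}(x)=0$ amounts to $2(m-1)<h$ homogeneous linear equations, so it holds for some $x\neq0$.
Then $J^e_x$ and $J^{e'}_x$ are both scalar multiples of $(J^f_x)^{-1}$, contradicting their independence.

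Assume that $m\geq3$ and $F=\F_2$.
Let $g(x)=(N^e(x),T^e(x)\otimes x)$.
A quadratic map on $\F_2^3$ has sum zero.
So by \eqref{eq:quadratic} and Lemma~\ref{lem:faithful}, $g$ has sum zero on each plane of $H$ which is not contained in a block.

Let $Y\leq H$ be a plane inside a block $B$, and take $z\in H\setminus B$.
The solid $Y+\gen z$ has eight planes avoiding $z$, and they cover each of its vectors an even number of times.
One of them is $Y$, and the other seven are not contained in a block.
So $g$ has sum zero on $Y$, too.

In any subspace of dimension at least $3$, each nonzero vector lies in an odd number of planes.
Hence $g$ has sum zero on all these subspaces.
In the reduced polynomial representing $g$, the coefficient of $\prod_{i\in I}x_i$ is the sum of $g$ over $\gen{b_i\mid i\in I}$.
It follows that $N^e$ and all the functions $x_iT^e$ have degree at most $2$.

Redefine $T^e(0)$ such that $x_1\cdots x_h$ does not occur in $T^e$.
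This does not affect $x_iT^e$.
Take a monomial of maximal degree $d$ in $T^e$ and a variable $x_i$ not occurring in it.
Then $x_iT^e$ has degree $d+1$.
So $T^e$ has degree at most $1$.

Let $e_1,\dots,e_{m-1}$ be a basis of $E$.
Under the identification of $\Delta_x$ with $F\oplus E$, right multiplication by $J^f_x$ has the $m\times m$ matrix
\[
\begin{pmatrix}
0&N^{e_1}(x)&\cdots&N^{e_{m-1}}(x)\\
f&T^{e_1}(x)&\cdots&T^{e_{m-1}}(x)
\end{pmatrix}.
\]
Its determinant is a polynomial of degree at most $2+(m-2)=m<h$.
It vanishes at $x=0$ and, as $\Delta_x$ is a division algebra, nowhere else.
This contradicts Fact~\ref{fact:chevalley}.

So $k=3$.
Choose $x,y\in H$ with $\omega(x,y)\neq0$.
Then $H+B(x,y)=V$.
For non-scalar $J$, Lemma~\ref{lem:additive} shows that $J''-J-J'-\lambda$ vanishes on $V/B(x,y)$.
By Lemma~\ref{lem:rank}, $F$ is not finite.
\end{proof}

Now $E=\gen f$, and we omit the superscript $f$.
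The next step extends $\mu$ beyond the hyperplane.

\begin{lemma}\label{lem:extend}
The map $\mu$ extends to an alternating bilinear map $V\times V\to V$ such that $B(x,y)=\gen{x,y,\mu(x,y)}$ for all independent $x,y\in V$.
There are a linear form $T$ and a quadratic form $N$ on $V$ such that, for each $x\neq0$, the operator induced by $\mu(x,\cdot)$ on $V/\gen x$ has the irreducible minimal polynomial $X^2-T(x)X-N(x)$.
\end{lemma}

\begin{proof}
Choose $b_0\in V$ with $\psi(b_0)=1$, and write $\mu(x,z)=\mu_H(x,z)+\omega(x,z)b_0$ with $\mu_H(x,z)\in H$.
For $x,z\in H$ with $x\neq0$, the relation $J_x^2=T(x)J_x+N(x)$ gives
\[
\omega(x,z)\,J_xb_0\equiv N(x)z+T(x)\mu(x,z)-\mu(x,\mu_H(x,z))=:Q_z(x)\pmod{\gen x}.
\]
By Lemma~\ref{lem:linear}, $Q_z$ is a quadratic map.

Define $G:H\to\bigwedge^2V$ by $G(x)=x\wedge J_xb_0$ and $G(0)=0$.
Then $\omega(x,z)G(x)=x\wedge Q_z(x)$.
As $F$ is infinite, for all $z,z'\in H$ we get the polynomial identity
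\[
\omega(x,z')\,\bigl(x\wedge Q_z(x)\bigr)=\omega(x,z)\,\bigl(x\wedge Q_{z'}(x)\bigr).
\]
For independent $z,z'$, the linear forms $\omega(\cdot,z)$ and $\omega(\cdot,z')$ are coprime.
So $\omega(x,z)$ divides $x\wedge Q_z(x)$, and the quotient does not depend on $z\neq0$.
Since $\omega$ is non-degenerate, this quotient agrees with $G$ everywhere.
Thus $G$ is a quadratic map.

Write $G=G_2+G_1\wedge b_0$ with $G_i:H\to\bigwedge^iH$.
From $x\wedge G(x)=0$ we get $x\wedge G_i(x)=0$.
By Fact~\ref{fact:koszul}, $G(x)=x\wedge g(x)$ for a linear map $g:H\to V$.
In other words, $J_xb_0\equiv g(x)\pmod{\gen x}$.

Extend $\mu$ by $\mu(x,b_0)=-\mu(b_0,x)=g(x)$ and $\mu(b_0,b_0)=0$.
Then $\mu$ is alternating, and for $x\in H\setminus\{0\}$ the map $\mu(x,\cdot)$ induces $J_x$ on all of $V/\gen x$.
Since every line meets $H$, the description of the blocks follows.

Now let $x\in V\setminus\{0\}$ be arbitrary, and let $J_x$ be induced by $\mu(x,\cdot)$.
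By the description of the blocks, $J_x$ has no eigenvector and preserves each line of the derived spread.
The minimal polynomial of an operator is that of a suitable vector.
So the minimal polynomial of $J_x$ is quadratic and irreducible, and $\gen x$ is an $\alpha$-point with $\Delta_x=F[J_x]$.
This defines $T$ and $N$ on $V$.

Every hyperplane now consists of $\alpha$-points, and the restriction of $\mu$ to it has the properties stated in Lemma~\ref{lem:product}.
So Lemma~\ref{lem:linear} applies to every hyperplane.
Hence $T$ is linear and $N$ is quadratic on every line of $V$, and therefore on $V$, as in the proof of that lemma.
\end{proof}

\begin{lemma}\label{lem:algebra}
The space $A=F\oplus V$ carries the structure of a quadratic alternative division algebra such that $D=D(A)$ under the identification $A/F=V$.
\end{lemma}

\begin{proof}
For fixed $y$, the expression $\mu(x,\mu(x,y))-T(x)\mu(x,y)-N(x)y$ is a quadratic map in $x$, and its value lies in $\gen x$.
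By Fact~\ref{fact:koszul}, there is a bilinear form $\gamma$ on $V$ with
\begin{equation}\label{eq:cross}
\mu(x,\mu(x,y))=T(x)\mu(x,y)+N(x)y+\gamma(x,y)x .
\end{equation}
Setting $y=x$ gives $\gamma(x,x)=-N(x)$.

Put $\beta(x,y)=-\gamma(x,y)-T(\mu(x,y))$.
We make $A$ an algebra with identity $1\in F$ by
\[
xy=\beta(x,y)+T(y)x+\mu(x,y)\qquad(x,y\in V).
\]
Then $x^2=T(x)x+N(x)$, so $A$ is quadratic.
By \eqref{eq:cross}, the $V$-component of $x(xy)$ is
\begin{align*}
&\beta(x,y)x+T(y)T(x)x+T(\mu(x,y))x+\mu(x,\mu(x,y))\\
&\qquad=T(x)\bigl(T(y)x+\mu(x,y)\bigr)+N(x)y ,
\end{align*}
which is also the $V$-component of $T(x)xy+N(x)y$.
So for $x\in V\setminus\{0\}$, the image of $L_x^2-T(x)L_x-N(x)$ is contained in $F$.
This image is invariant under $L_x$, whereas $F$ is not.
Hence $L_x^2=T(x)L_x+N(x)$.

For $a=\lambda+x$ with $\lambda\in F$ and $x\in V$, put $\bar a=\lambda+T(x)-x$.
Then
\[
L_{\bar a}L_a=\lambda^2+\lambda T(x)-N(x).
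\]
For $a\neq0$ this scalar is nonzero, by the irreducibility in Lemma~\ref{lem:extend}.
So $A$ is a division algebra, and it is alternative by Fact~\ref{fact:inverse}.

As $\dim A\geq8$, Fact~\ref{fact:quadratic} shows that $A$ is one of the algebras in Lemma~\ref{lem:examples}.
The block of $D(A)$ through independent $x,y\in V$ is $\gen{1,x,y,xy}/F=\gen{x,y,\mu(x,y)}=B(x,y)$.
\end{proof}

The classification is now at hand.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:examples} shows that \ref{main:c} implies \ref{main:b}, which trivially implies \ref{main:a}.
Statement \ref{main:a} implies \ref{main:c} by Lemma~\ref{lem:three}, Lemma~\ref{lem:algebra} and Fact~\ref{fact:quadratic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strength}]
Let $D$ be such a system.
By Theorem~\ref{thm:main}, its derived system in any $(t-2)$-subspace comes from an octonion division algebra.
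So $k=t+1$ and $v=t+5$, and we have to show that $t\leq3$.

Fix a block $B$ and a $t$-subspace $X\leq B$, and let $W=V/B$, a space of dimension $4$.
For each hyperplane $Y$ of $X$, the quadratic extension field $\Delta_Y$ belonging to the derived spread in $Y$ acts faithfully on $W$.
It defines a point $\Delta_Y/F$ of $\End(W)/F$.

Let $U\leq X$ have dimension $t-2$, and identify the derived system in $U$ with some $D(A)$.
Then $W=A/Q$ for a subalgebra $Q$.
If $Y/U=\gen{x+F}$, then $\Delta_Y$ acts on $W$ as $\gen{1,L_x}$, and $L_x$ depends linearly on $x$.
So $Y\mapsto\Delta_Y/F$ maps each pencil of hyperplanes of $X$ bijectively onto a line.

Any two hyperplanes of $X$ lie in a common pencil.
Hence this map is a collineation onto a subspace of $\End(W)/F$, which must have dimension $t$.
The preimage of this subspace in $\End(W)$ has dimension $t+1$, and its nonzero elements are invertible.
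Evaluation at a nonzero vector gives $t+1\leq\dim W=4$.

Conversely, let $A$ be an octonion division algebra with norm $n$ and conjugation $a\mapsto\bar a$.
The case $t=2$ is Lemma~\ref{lem:examples}.
For $t=3$ we use $p(a,b,c)=a(\bar bc)$, which is the triple cross product of \cite{BG} up to terms in $\gen{a,b,c}$.
We have $L_aL_{\bar a}=L_{\bar a}L_a=n(a)$, so $L_aL_{\bar b}+L_bL_{\bar a}=n(a,b)$, where $n(\cdot,\cdot)$ is the polar form of $n$.
Thus $J=L_aL_{\bar b}$ satisfies
\[
J^2=n(a,b)J-n(a)n(b),\qquad Jb=n(b)a,\qquad Ja=n(a,b)a-n(a)b .
\]
If $a$ and $b$ are independent, then $J-\lambda=L_aL_{\bar b-\lambda\bar a/n(a)}$ is invertible for all $\lambda\in F$.
So $F[J]$ is a quadratic extension field acting on $A/\gen{a,b}$.

By the same formulas, $p$ induces an alternating map $X^3\to A/X$ for every plane $X=\gen{a,b,c}$.
Therefore the solid $B(X)=X+\gen{p(a,b,c)}$ depends only on $X$.
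For each line $Y=\gen{a,b}$ in $X$, the space $B(X)/Y$ is the $F[J]$-span of $X/Y$.
If $X'$ is another plane in $B(X)$, the choice $Y=X\cap X'$ shows that $B(X')=B(X)$.
So the solids $B(X)$ form a $3$-$(8,4,1)_F$ Steiner system with Desarguesian derived spreads.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Part~\ref{finite:a} follows from Lemma~\ref{lem:three}.

For part~\ref{finite:b}, let $x,y,w$ span three distinct collinear $\alpha$-points, and let $B$ be their block.
Let $I,J,K$ be the operators on $W=V/B$ induced by non-scalar elements of $\Delta_x,\Delta_y,\Delta_w$.

For an $\alpha$-vector $z\notin B$, we have $\Delta_zw\leq\Delta_zx+\Delta_zy$, and so $B(z,w)\leq B(z,x)+B(z,y)$.
Hence in $W$ we have $Kz=aIz+bJz+cz$ for some $a,b,c\in\F_q$.
By Lemma~\ref{lem:free}\ref{free:a}, $z$ is free for $y,w$ and for $x,w$, so $ab\neq0$.

Thus every $\alpha$-point lies in the preimage in $V$ of the kernel of one of the $(q-1)^2q$ operators $K-aI-bJ-c$ with $ab\neq0$.
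By Lemma~\ref{lem:rank}, each preimage has dimension at most $v-(v-3)/8$.
So the number of $\alpha$-points is less than $q^2\cdot q^{v-(v-3)/8}=q^{(7v+19)/8}$.

For part~\ref{finite:c}, we may assume by part~\ref{finite:b} that no three $\alpha$-points are collinear.
As $q\geq3$, there are $a_1,a_2,a_3\in\F_q^*$ with sum zero.
Let $S$ contain one nonzero vector from each $\alpha$-point.
In a solution of $a_1x_1+a_2x_2+a_3x_3=0$ in $S$, the three vectors cannot be pairwise distinct, and if two of them are equal, then all are.
So Fact~\ref{fact:caps} applies.
\end{proof}

\end{document}
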